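\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The third Szeg\H{o} term on Zoll manifolds]
{A Short Proof of the Third Order Szeg\H{o} Theorem on Zoll Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~Gioev's third order Szeg\H{o} theorem for a zeroth
order pseudodifferential operator $B$ on a Zoll manifold of any dimension.
We split $\log B$ into two triangular parts and differentiate one finite
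determinant. No combinatorial identity and no expansion of the determinant in
powers of $I-B$ is needed, and the only assumption is $\|I-B\|<1$ in $L^2$.

The third coefficient comes out in closed form: it is a polynomial of degree
three in the symbols of $\log B$. We also correct the subprincipal term of the
original statement, in which a sum over the positive integers has to run over
all integers.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to compute in a simple way the third term in the
Szeg\H{o} asymptotics of a zeroth order pseudodifferential operator (PsDO) on
a Zoll manifold. On a surface this term is of order one, and so it enters the
Szeg\H{o}--regularized determinant. The result is Theorem~\ref{thm_main}.
We prove it in this section from a formula for the trace of a product of two
operators, which is established in Section~\ref{sec_trace}. In
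Section~\ref{sec_expl} we put the result in its original form.

By a \emph{Zoll manifold} we mean a closed Riemannian manifold $M$ on which
every orbit of the geodesic flow has least period $2\pi$. The Strong Szeg\H{o}
Limit Theorem (SSLT) \cite{Sz} was extended to $\Sph^2$ and $\Sph^3$ by
K.~Okikiolu \cite{O1}, and to all Zoll manifolds by V.~Guillemin and
K.~Okikiolu \cite{GO1,GO2}. The next term is due to D.~Gioev
\cite[Theorem~1.2]{G1}, with the detailed proof in \cite{G2}. We know of no
other proof. These works follow M.~Kac \cite{K}: the logarithm is expanded in a
power series, and the trace of each power is symmetrized over permutations. At
the third order this takes a generalized Hunt--Dyson formula, the
Bohnenblust--Spitzer theorem, a separate treatment of the non-symmetric Poisson
bracket terms, and remainder estimates that can be summed over all powers.

Our starting point is the operator approach to the classical SSLT, see
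H.~Widom \cite{W}, and in particular T.~Ehrhardt's form \cite{E} of the
Helton--Howe--Pincus formula,
\[
 \det\big(e^{-X}e^{X+Y}e^{-Y}\big)=\exp\big(-\tfrac12\tr[X,Y]\big),
 \qquad [X,Y]\ \text{of trace class}.
\]
J.~Breuer and M.~Duits \cite{BD} apply it to Toeplitz operators to obtain
central limit theorems. I.~Klich and R.~Rajagopal \cite{KR} have recently
derived the SSLT for finite range $\log B$ by a triangular splitting and
differentiation in a parameter. On a Zoll manifold the commutator is in general
not of trace class, and the formula does not apply. We borrow only the product
$e^{-X}e^{X+Y}e^{-Y}$ and the differentiation, and use instead that each
commutator of PsDO's gains one order. The latter fact was exploited for
zeta-regularized traces and determinants in \cite{O2,FG}. The Fourier
decomposition of a PsDO is taken from \cite{GO1,GO2}.

Let $d=\dim M$, and let $\Psi^m=\Psi^m(M)$ be the classical PsDO's of order
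$m$. We identify functions with half-densities, and write $\sigma(U)$ and
$\sub(U)$ for the principal and subprincipal symbols. Let $\Theta^t$ be the
Hamiltonian flow of $p(x,\xi)=|\xi|$, and let
$\{u,v\}=\partial_\xi u\cdot\partial_xv-\partial_xu\cdot\partial_\xi v$.
Integrals over $S^*M=\{p=1\}$ are taken with respect to the Liouville measure
divided by $(2\pi)^d$. For smooth homogeneous functions $u,v$ on
$T^*M\setminus0$ set $u^t:=u\circ\Theta^t$ and
\[
 \widehat u_k:=\int_0^{2\pi}e^{-ikt}u^t\,\frac{dt}{2\pi},\qquad
 \widetilde u:=-i\sum_{k\in\Z}\sgn(k)\,\widehat u_k,\qquad
 E(u,v):=\frac12\int_{S^*M}\sum_{k\in\Z}|k|\,\widehat u_k\,\widehat v_{-k}.
\]
Thus $\widetilde u$ is the conjugate function of $u$ along the closed
geodesics. Given $B\in\Psi^0$ with $\|I-B\|<1$ in the operator norm of
$L^2(M)$, we write
\[
 b_0:=\sigma(B),\qquad g:=\log b_0,\qquad h:=\sub(B)/b_0.
\]
Here $|1-b_0|\le\|I-B\|<1$, and all logarithms are principal.

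We begin with the circle, where the result is easiest to state.

\begin{theorem}\label{thm_onedim}
Let $M=\Sph^1$, and let $P_n$ project onto the span of $e^{ikx}$, $|k|\le n$.
If $B\in\Psi^0$ and $\|I-B\|<1$, then
\[
 \tr\log P_nBP_n=\tr P_n(\log B)P_n+\frac12E(g,g)+\frac1n\cdot E(g,h)
 +O\Big(\frac1{n^2}\Big),\qquad n\to\infty.
\]
\end{theorem}

Functions, inverses and determinants of an operator $P_nUP_n$ are always taken
on the range of $P_n$. For a multiplication operator $h=0$, and we recover the
SSLT.

Now let $M$ be any Zoll manifold. By \cite{DG,CdV} there are $\alpha\in\R$ and
a self-adjoint $A_{-1}\in\Psi^{-1}$ commuting with the Laplacian for which
\[
 A:=\sqrt{-\Delta}-\frac\alpha4-A_{-1}
\]
has its spectrum in $\N=\{1,2,\dots\}$. We have $\sigma(A)=p$ and
$\sub(A)=-\alpha/4$. Let $\pi_j$, $j\in\Z$, be the orthogonal projection onto
$\ker(A-j)$, and put
\[
 P_n:=\sum_{j\le n}\pi_j,\qquad Q_n:=I-P_n,\qquad
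 D_n(B):=\tr\log P_nBP_n-\tr P_n(\log B)P_n.
\]

\begin{theorem}\label{thm_main}
Let $M$ be a Zoll manifold of any dimension $d\ge1$, and let $B\in\Psi^0$
satisfy $\|I-B\|<1$. Then $\log B\in\Psi^0$ and, as $n\to\infty$,
\begin{equation}\label{eq_main}
\begin{aligned}
 D_n(B)={}&n^{d-1}\cdot\frac12E(g,g)\\
 &+n^{d-2}\cdot\Big(E(g,h)+\frac{d-1}4\Big(1+\frac\alpha2\Big)E(g,g)
   +\frac16E\big(g,\{g,\widetilde g\}\big)\Big)+O(n^{d-3}).
\end{aligned}
\end{equation}
The remainder is uniform on every set of such $B$ that is compact in $\Psi^0$.
\end{theorem}

\begin{remark}
On $\Sph^1$ take $Ae^{ikx}=\max(|k|,1)e^{ikx}$. Functions homogeneous of degree
$0$ are locally constant in $\xi$, so $\{g,\widetilde g\}=0$. Hence
Theorem~\ref{thm_onedim} is the case $d=1$ of Theorem~\ref{thm_main}.
\end{remark}

\begin{remark}
In \cite[Theorem~1.2]{G1} it is assumed that $b_0>0$ and that $I-B$ is small in
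a symbolic norm. That norm is specified in \cite[Section~1.1]{G2} and dominates
the operator norm, so our hypothesis is weaker. The part of the third
coefficient that depends on $b_0$ alone is written in \cite{G1} through two
functionals $\Phi$ and $\Upsilon$. We obtain that form in
Corollary~\ref{cor_form}.
\end{remark}

\begin{remark}\label{rem_corr}
In place of $E(g,h)$, the formula printed in \cite{G1} has the one-sided sum
$\frac12\int_{S^*M}\sum_{k\ge1}k\,\widehat g_k\widehat h_{-k}$. This has to be
corrected, as can be seen independently of our proof. Since $A$ commutes with
$P_n$, replacing $B$ by $ABA^{-1}=B+[A,B]A^{-1}$ changes neither $D_n(B)$ nor
$b_0$. On $S^*M$ it replaces $\widehat h_k$ by $\widehat h_k+k\widehat g_k$.
This leaves $E(g,h)$ unchanged, but adds
$-\frac12\int_{S^*M}\sum_{k\ge1}k^2\widehat g_k\widehat g_{-k}$ to the
one-sided expression. The added term is not zero if $B$ is the multiplication
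by $e^{\epsilon\varphi}$, with $\varphi$ real and non-constant and $\epsilon>0$
arbitrarily small.
\end{remark}

We use the following standard facts on PsDO's, see \cite{H,T,DG}. Here and
below $u=\sigma(U)$ and $v=\sigma(V)$.

(i) Each $\Psi^m$ is a Fr\'echet space with closed subspace $\Psi^{m-1}$.
Products, adjoints, $\sigma$, $\sub$ and the operator norm on $\Psi^0$ are
continuous, and
\begin{equation}\label{eq_prod}
 \sigma(UV)=uv,\qquad \sub(UV)=u\sub(V)+v\sub(U)+\frac1{2i}\{u,v\}.
\end{equation}
Thus $[U,V]$ is one order lower than $UV$ and has principal symbol
$\frac1i\{u,v\}$.

(ii) If $U\in\Psi^0$ is invertible on $L^2$, then $U^{-1}$ lies in $\Psi^0$ and
depends continuously on $U$. By Cauchy's formula the same holds for $f(U)$ when
$f$ is holomorphic near the spectrum of $U$, and \eqref{eq_prod} gives
$\sigma(f(U))=f(u)$, $\sub(f(U))=f'(u)\sub(U)$.

(iii) (Egorov's theorem.) The map $(t,U)\mapsto U^t:=e^{itA}Ue^{-itA}$ is
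continuous from $\R\times\Psi^m$ to $\Psi^m$, and $\sigma(U^t)=u^t$. Since
$\sub(A)$ is constant, $\sub(i[A,U])=\{p,\sub(U)\}$, and so also
$\sub(U^t)=\sub(U)^t$.

As in \cite{GO2}, put $U_k:=\int_0^{2\pi}e^{-ikt}U^t\frac{dt}{2\pi}\in\Psi^m$
for $U\in\Psi^m$, $k\in\Z$. Then
\begin{equation}\label{eq_modes}
 \pi_jU_k=\pi_jU\pi_{j-k},\qquad \sigma(U_k)=\widehat u_k,\qquad
 \sub(U_k)=\widehat{\sub(U)}_k.
\end{equation}
We have $kU_k=[A,U]_k$, and $U\mapsto[A,U]$ is continuous on $\Psi^m$. Hence
$U_k=O(|k|^{-N})$ in $\Psi^m$ for every $N$, uniformly for $U$ in a bounded
set, and $U=\sum_kU_k$.

The only asymptotic information we need concerns the bilinear form
\[
 T_n(U,V):=\tr(Q_nUP_nV).
\]

\begin{lemma}\label{lem_T}
Let $U\in\Psi^l$, $V\in\Psi^m$, and let $G\in\Psi^0$ have principal symbol $g$
and subprincipal symbol $h$. Then, uniformly on bounded sets of operators,
\begin{align}
 T_n(U,V)&=n^{d-1+l+m}\int_{S^*M}\sum_{k=1}^\infty
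   k\,\widehat u_k\widehat v_{-k}+O(n^{d-2+l+m}),\label{eq_T1}\\
 T_n(G,G)&=n^{d-1}E(g,g)\label{eq_T2}\\
 &\quad+n^{d-2}\Big(2E(g,h)+\frac{d-1}2\Big(1+\frac\alpha2\Big)E(g,g)\Big)
   +O(n^{d-3}).\notag
\end{align}
\end{lemma}

\noindent
The lemma is derived from the local Weyl law in Section~\ref{sec_trace}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $P=P_n$, $Q=Q_n$. By (ii), $G:=\log B$ lies in $\Psi^0$, with
$\sigma(G)=g$ and $\sub(G)=h$. Set
\[
 X:=\frac12G_0+\sum_{k>0}G_k,\qquad Y:=\frac12G_0+\sum_{k<0}G_k,\qquad
 W:=[X,Y].
\]
Then $X,Y\in\Psi^0$, $W\in\Psi^{-1}$, $G=X+Y$, and by \eqref{eq_modes}
\begin{equation}\label{eq_tri}
 PXQ=0,\qquad QYP=0.
\end{equation}
Apart from $P$ and $Q$, the PsDO's below do not depend on $n$, and they depend
continuously on $B$ and on parameters $r,s,t\in[0,1]$. All applications of
Lemma~\ref{lem_T} are therefore uniform.

\smallskip
\emph{Step 1: removing the triangular factors.}
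For $0\le s\le1$ let
\[
 C_s:=e^{-sX}e^{sG}e^{-sY}.
\]
Its principal symbol is $1$, so $C_s-I\in\Psi^{-1}$. By \eqref{eq_tri},
\begin{equation}\label{eq_fact}
 PC_sP=e^{-sPXP}\,(Pe^{sG}P)\,e^{-sPYP}.
\end{equation}
With $\rho:=\|I-B\|$, the binomial series gives
$\|I-e^{sG}\|\le1-(1-\rho)^s\le\rho<1$. So $(PC_sP)^{-1}$ exists and is bounded
uniformly in $n$ and $s$, and
\[
 F(s):=\tr\log Pe^{sG}P-s\tr PG
\]
is smooth, with $F(0)=0$ and $F(1)=D_n(B)$. By \eqref{eq_fact},
$e^{F(s)}=\det PC_sP$.

\smallskip
\emph{Step 2: differentiation.}
Since $G-X=Y$ and $[G,Y]=W$, we have $C_s'=Z_sC_s$, where
\[
 Z_s=e^{-sX}\big(Y-e^{sG}Ye^{-sG}\big)e^{sX}
    =-\int_0^se^{-sX}e^{rG}\,W\,e^{-rG}e^{sX}\,dr\ \in\Psi^{-1}.
\]
Inserting $I=P+Q$ between $Z_s$ and $C_s$ gives
\[
 F'(s)=\tr\big(PZ_sC_sP(PC_sP)^{-1}\big)
      =\tr PZ_s+\tr\big(PZ_sQ\cdot Q(C_s-I)P\cdot(PC_sP)^{-1}\big).
\]
For $K\in\Psi^{-1}$ the squared Hilbert--Schmidt norms of $PKQ$ and $QKP$ are
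$T_n(K^*,K)$ and $T_n(K,K^*)$, and both are $O(n^{d-3})$ by \eqref{eq_T1}. By
the Cauchy--Schwarz inequality the last trace is $O(n^{d-3})$. Therefore
\begin{equation}\label{eq_int}
 D_n(B)=-\int_0^1\!\!\int_0^s\tr\big(Pe^{-sX}e^{rG}We^{-rG}e^{sX}\big)\,dr\,ds
 +O(n^{d-3}).
\end{equation}

\smallskip
\emph{Step 3: evaluating the integral.}
Because $\tr[PUP,PVP]=0$,
\begin{equation}\label{eq_comm}
 \tr P[U,V]=T_n(V,U)-T_n(U,V).
\end{equation}
By \eqref{eq_T1} this is $O(n^{d-3})$ for $U\in\Psi^0$, $V\in\Psi^{-2}$.
Now let $U\in\Psi^0$ and $V\in W+\Psi^{-2}$. Conjugation by $e^{tU}$ preserves
principal symbols, so $e^{tU}Ve^{-tU}\in W+\Psi^{-2}$, and
\[
 \tr P\big(e^UVe^{-U}-V\big)=\int_0^1\tr P\big[U,e^{tU}Ve^{-tU}\big]\,dt
 =\tr P[U,W]+O(n^{d-3}).
\]
We apply this with $(U,V)=(rG,W)$ and with $(U,V)=(-sX,e^{rG}We^{-rG})$. The
integrand in \eqref{eq_int} becomes $\tr PW+\tr P[rG-sX,W]+O(n^{d-3})$. The
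integrals of $1$, $r$, $s$ over $0\le r\le s\le1$ are $\frac12$, $\frac16$,
$\frac13$, and so
\begin{equation}\label{eq_last}
\begin{aligned}
 D_n(B)&=-\frac12\tr P[X,Y]+\frac16\tr P[X-Y,W]+O(n^{d-3})\\
 &=\frac12T_n(G,G)-\frac16\big(T_n(G,W)+T_n(W,G)\big)+O(n^{d-3}).
\end{aligned}
\end{equation}
In the second line we used \eqref{eq_comm} and \eqref{eq_tri}, which gives
$T_n(\,\cdot\,,X)=T_n(Y,\,\cdot\,)=0$.

Finally, $W=\frac12[X-Y,G]$ and $\sigma(X-Y)=i\widetilde g$, so that
$\sigma(W)=-\frac12\{g,\widetilde g\}$. By \eqref{eq_T1},
\[
 T_n(G,W)+T_n(W,G)=-n^{d-2}E\big(g,\{g,\widetilde g\}\big)+O(n^{d-3}).
\]
Substituting this and \eqref{eq_T2} in \eqref{eq_last}, we obtain
\eqref{eq_main}.
\end{proof}

\section{Other forms of the asymptotic formula}\label{sec_expl}

Nothing in this section is needed for Theorem~\ref{thm_main}. Assume that
$b_0>0$. In \cite[Theorem~1.2]{G1} the third coefficient contains
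\begin{align*}
 \Lambda(b_0):={}&\sum_{k=1}^\infty\big(k^2+(1+\alpha/2)k\big)\,
   \widehat g_k\widehat g_{-k}\\
 &+\sum_{k,l=1}^\infty kl\int_{[0,2\pi]^3}e^{ik(t-r)+il(s-r)}\,
   \Phi(b_0^t,b_0^s,b_0^r)\,\frac{dt\,ds\,dr}{(2\pi)^3},
\end{align*}
where $\Phi=\Phi[\log]$ is a smooth kernel built from a divided difference of
the logarithm. It also contains a term $\Upsilon[\log](b_0)$, which is not
written out in \cite{G1}. It is described there as depending on $b_0$ alone,
involving the brackets $\{b_0^t,b_0^s\}$, and vanishing for $d=1$. The next
corollary is that statement, corrected as in Remark~\ref{rem_corr}, with an
explicit $\Upsilon$. The particular form of $\Phi$ plays no role.

\begin{corollary}\label{cor_form}
Let $B$ be as in Theorem~\ref{thm_main} with $b_0>0$, and let $\Phi$ be smooth
near $b_0(S^*M)^3\subset\R^3$. Then, as $n\to\infty$,
\begin{align*}
 \tr\log P_nBP_n={}&\tr P_n(\log B)P_n
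 +n^{d-1}\cdot\frac12\int_{S^*M}\sum_{k=1}^\infty
   k\,\widehat g_k\widehat g_{-k}\\
 &+n^{d-2}\cdot\frac12\int_{S^*M}\Big(\sum_{k\in\Z}|k|\,
   \widehat g_k\widehat h_{-k}+(d-1)\Lambda(b_0)+\Upsilon(b_0)\Big)\\
 &+O(n^{d-3}),
\end{align*}
where
\begin{align*}
 \Upsilon(b_0):={}&\frac16\sum_{k\in\Z}|k|\,\widehat g_k\,
   \widehat{\{g,\widetilde g\}}_{-k}
 -i\sum_{k=1}^\infty\Big(k+\frac12+\frac\alpha4\Big)
   \{\widehat g_k,\widehat g_{-k}\}\\
 &+i\sum_{k,l=1}^\infty l\int_{[0,2\pi]^3}e^{ik(t-r)+il(s-r)}\,
   \big\{b_0^t,(\partial_1\Phi)(b_0^t,b_0^s,b_0^r)\big\}\,
   \frac{dt\,ds\,dr}{(2\pi)^3}.
\end{align*}
The expression $\Upsilon(b_0)$ is linear in the brackets $\{b_0^t,b_0^s\}$,
with coefficients that depend on $B$ only through $b_0$, and it vanishes for
$d=1$.
\end{corollary}

\begin{proof}
All the series converge rapidly, being formed from Fourier coefficients of
smooth functions. We integrate the three terms of $\Upsilon$ over $S^*M$. The
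first gives $\frac13E(g,\{g,\widetilde g\})$. By \eqref{eq_stokes2} below, the
second gives
\[
 -(d-1)\int_{S^*M}\sum_{k=1}^\infty
 \Big(k^2+\frac12\Big(1+\frac\alpha2\Big)k\Big)\widehat g_k\widehat g_{-k}.
\]
In the third, \eqref{eq_stokes} below replaces the bracket by
$-(d-1)\,\partial_t\big(\Phi(b_0^t,b_0^s,b_0^r)\big)$. After an integration by
parts in $t$, this term cancels the double sum in $(d-1)\Lambda$. Hence
\[
 \frac12\int_{S^*M}\big((d-1)\Lambda+\Upsilon\big)
 =\frac{d-1}4\Big(1+\frac\alpha2\Big)E(g,g)
 +\frac16E\big(g,\{g,\widetilde g\}\big),
\]
and the formula is \eqref{eq_main}. The last assertion follows from the chain
rule, since $\Theta^t$ preserves Poisson brackets, and since
$\{b_0^t,b_0^s\}=0$ for $d=1$.
\end{proof}

\begin{remark}
The analytic test functions of \cite{G2} need no new argument. Let
$B\in\Psi^0$ be arbitrary, and let $f$ be holomorphic near the disk $|z|\le R$,
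where $R>\|B\|$. Comparing Taylor coefficients, we see that
\[
 \tr f(P_nBP_n)-\tr P_nf(B)P_n
 =-\frac1{2\pi i}\oint_{|z|=R}f'(z)\,D_n(I-z^{-1}B)\,dz.
\]
The expansion \eqref{eq_main} is uniform on the contour and can be integrated
term by term.
\end{remark}

\begin{remark}
Here is a check of the constants. On $\Sph^2$ let $A=\ell+1$ on the harmonics
of degree $\ell$, so that $\alpha=-2$, and let $G$ be the multiplication by the
coordinate $x_3$. The three-term recurrence for spherical harmonics gives
\[
 \tr P_nG^2P_n-\tr(P_nGP_n)^2=T_n(G,G)
 =\sum_{|m|<n}\frac{n^2-m^2}{4n^2-1}=\frac n3.
\]
This agrees with \eqref{eq_T2}, as $E(g,g)=\frac13$ and $h=0$. The explicit
series in the arXiv version of \cite[Theorem~1.3]{G2}, with $f(z)=z^2$, gives a
nonzero constant term in this example. For this reason we have defined
$\Upsilon$ directly, and we do not identify it with the corresponding series
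there.
\end{remark}

\section{The trace of a product of two operators}\label{sec_trace}

In this section we prove Lemma~\ref{lem_T}. We need the first two terms of an
expansion due to Y.~Colin de Verdi\`ere \cite{CdV}, and we include their
derivation from the local Weyl law.

\begin{lemma}\label{lem_weyl}
There is a continuous seminorm $q$ on $\Psi^0$ such that for all $H\in\Psi^0$
and $j\in\N$
\[
 \Big|\tr\pi_jH-j^{d-1}\!\int_{S^*M}\sigma(H)
 -j^{d-2}\!\int_{S^*M}\Big(\sub(H)+(d-1)\frac\alpha4\sigma(H)\Big)\Big|
 \le q(H)\,j^{d-3}.
\]
\end{lemma}

\begin{proof}
Consider the distribution $\tau(t):=\tr(e^{-itA}H)=\sum_je^{-ijt}\tr\pi_jH$.
We use two classical facts, valid on any closed manifold. First, $\tau$ is
smooth away from $0$ and the periods of the closed orbits of $\Theta^t$
\cite[Section~1]{DG}. Second, near $t=0$ it equals
$\widehat a(t)=\int e^{-i\lambda t}a(\lambda)\,d\lambda$, where $a$ is a symbol
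of order $d-1$ and, as $\lambda\to+\infty$,
\[
 a(\lambda)=\lambda^{d-1}\!\int_{S^*M}\sigma(H)
 +\lambda^{d-2}\!\int_{S^*M}\big(\sub(H)-(d-1)\sub(A)\,\sigma(H)\big)
 +O(\lambda^{d-3}).
\]
This is \cite[Proposition~29.1.2]{H} integrated over $M$. (The term with
$\{\sigma(H),p\}$ there has integral zero, because the flow preserves the
measure.)

In our case $\tau$ is $2\pi$-periodic and smooth off $2\pi\Z$, while
$\widehat a$ agrees with a Schwartz function outside any neighborhood of $0$.
Cutting off near $t=0$, we get $\tr\pi_jH=a(j)+O(j^{-\infty})$. This is the
required estimate for each fixed $H$. The errors, multiplied by $j^{3-d}$, thus
form a pointwise bounded family of continuous linear functionals on the
Fr\'echet space $\Psi^0$. The Banach--Steinhaus theorem provides $q$.
\end{proof}

We also need one integration by parts. If $u,v$ are homogeneous of degree $0$
and $\dot u:=\{p,u\}=\partial_tu^t|_{t=0}$, then
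\begin{equation}\label{eq_stokes}
 \int_{S^*M}\{u,v\}=-(d-1)\int_{S^*M}\dot u\,v.
\end{equation}
Indeed, take $\chi\in C_0^\infty(0,\infty)$ with $\int\chi(r)r^{d-2}dr=1$. The
function
\[
 \{u,\chi(p)v\}=\chi(p)\{u,v\}-\chi'(p)\,\dot u\,v
\]
has integral zero over $T^*M$. In polar coordinates this is \eqref{eq_stokes},
because $\{u,v\}$ has degree $-1$ and $-\int\chi'(r)r^{d-1}dr=d-1$. In
particular, since $\{p,\widehat g_k\}=ik\widehat g_k$,
\begin{equation}\label{eq_stokes2}
 \frac1i\int_{S^*M}\{\widehat g_k,\widehat g_{-k}\}
 =-(d-1)\,k\int_{S^*M}\widehat g_k\widehat g_{-k}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem_T}]
By \eqref{eq_modes}, $\pi_jU\pi_{j-k}V\pi_j=\pi_jU_kV_{-k}$. Summing the traces
over all $j,k$ with $j-k\le n<j$, we find
\begin{equation}\label{eq_sum}
 T_n(U,V)=\sum_{k=1}^\infty\sum_{\nu=1}^k\tr\big(\pi_{n+\nu}U_kV_{-k}\big).
\end{equation}
The estimates below show that the sum converges absolutely.

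Put $\mu:=d-1+l+m$. The operators $H=A^{-l-m}U_kV_{-k}$ are $O(k^{-N})$ in
$\Psi^0$ for every $N$, so Lemma~\ref{lem_weyl} gives
\begin{align*}
 \tr\big(\pi_{n+\nu}U_kV_{-k}\big)
 &=(n+\nu)^\mu\int_{S^*M}\widehat u_k\widehat v_{-k}
   +O\big(k^{-N}(n+\nu)^{\mu-1}\big)\\
 &=n^\mu\int_{S^*M}\widehat u_k\widehat v_{-k}+O\big(k^{-N}n^{\mu-1}\big)
\end{align*}
for every $N$. In the second line we used $1\le(n+\nu)/n\le1+k$: expanding a
power of $n+\nu$ about $n$ by Taylor's formula costs only a fixed power of $k$,
which the rapid decay absorbs. Substitution in \eqref{eq_sum} proves
\eqref{eq_T1}.

For $U=V=G$ we keep one more term. Let
$c_k:=\int_{S^*M}\widehat g_k\widehat g_{-k}$ and
$c_k':=\int_{S^*M}(\widehat g_k\widehat h_{-k}+\widehat g_{-k}\widehat h_k)$.
By \eqref{eq_prod}, \eqref{eq_modes} and \eqref{eq_stokes2},
\[
 \int_{S^*M}\sub(G_kG_{-k})=c_k'-(d-1)\frac k2\,c_k.
\]
Lemma~\ref{lem_weyl} and Taylor's formula now give
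\[
 \tr\big(\pi_{n+\nu}G_kG_{-k}\big)=n^{d-1}c_k
 +n^{d-2}\Big(c_k'+(d-1)\Big(\nu-\frac k2+\frac\alpha4\Big)c_k\Big)
 +O\big(k^{-N}n^{d-3}\big).
\]
We substitute this in \eqref{eq_sum}. Since
\[
 \sum_{\nu=1}^k\Big(\nu-\frac k2+\frac\alpha4\Big)
 =\frac k2\Big(1+\frac\alpha2\Big),\qquad
 \sum_{k=1}^\infty kc_k=E(g,g),\qquad \sum_{k=1}^\infty kc_k'=2E(g,h),
\]
the result is \eqref{eq_T2}. All the remainders are uniform on bounded sets,
because the decay of $U_k$, $V_k$ and $G_k$ is.
\end{proof}

\end{document}
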